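\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\LL{\mathbb{L}}
\def\BB{\mathbb{B}}
\def\calD{\mathcal{D}}
\def\calR{\mathcal{R}}
\def\st{\mathrm{st}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Int{\operatorname{Int}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[A global Darboux theorem]{A global Darboux theorem for Stein contact threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every holomorphic contact form on a Stein threefold can be written as $e^g(dz-y\,dx)$ with globally defined holomorphic functions, and that every Stein contact threefold admits a locally biholomorphic contact map to the manifold of line elements of $\CC^2$. In particular, every holomorphic contact structure on $\CC^3$ is a pullback of the standard one. These results follow from an $h$--principle with Runge approximation for equidimensional contact immersions. It holds on the whole manifold, with no change of the complex structure or of the contact structure.
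\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Darboux's theorem, a holomorphic contact structure on a complex threefold is locally the kernel of $dz-y\,dx$. There is no such uniqueness in the large, even on $\CC^3$: Forstneri\v c \cite{F3} constructed hyperbolic contact structures there, and these are not isomorphic to the standard one. One may still ask whether the functions $x,y,z$ can be chosen on the whole manifold, if they are not required to separate points. This is a question about the $h$--principle for holomorphic maps.

On Stein manifolds, the $h$--principle was established by Eliashberg and Gromov for immersions into Euclidean spaces of larger dimension \cite{Gr}, and by Forstneri\v c for submersions to Euclidean spaces of smaller dimension \cite{F1}. The equidimensional case resisted much longer. It has only just been shown that every parallelizable Stein $n$--manifold immerses in $\CC^n$ \cite{Eq}. Many more relations can be solved if the manifold may be shrunk to a neighbourhood of a skeleton. This was done by Forstneri\v c and Slapar \cite{FS} for maps of maximal rank, by Forstneri\v c \cite{F4} for contact forms, and by Giraldo and S\'anchez-Arellano \cite{GS} for a general class of open relations.

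All those relations are open. Inducing a \emph{prescribed} contact structure is a closed condition, expressed by a nonlinear system of differential equations. Alarc\'on and Forstneri\v c \cite{AF1} solved it near noncompact Legendrian curves and near contractible isotropic Stein submanifolds. In this article we solve it on every Stein contact threefold (Theorem \ref{thm:darboux}), with approximation and with control of the homotopy class (Theorem \ref{thm:h}). Thus, while \cite{Eq} shows that a parallelizable Stein threefold has some contact form with global Darboux functions, we show that all its contact forms have them, up to a conformal factor.

The proof goes through the following steps.
\begin{enumerate}
\item Near a generic disc transverse to the contact structure, approximate a contact immersion by entire ones.
\item Show that a contact immersion can be continued, up to a small error, across a wall fibred by planes $\{x=t\}$, provided that each slice of the wall has this approximation property.
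\item Wind a box by a contact shear of high frequency, so that the slices become thin neighbourhoods of transverse discs.
\item Use this to enlarge a strongly pseudoconvex domain. The boundary points where the contact plane is tangent to the boundary are out of reach of these walls, and we push them inwards by a contact flow.
\item Cross the critical points of an exhaustion function by combining the local $h$--principle of \cite{GS} with Gray's stability theorem.
\end{enumerate}

Step (1) is the method of Anders\'en--Lempert \cite{AL} and Forstneri\v c--Rosay \cite{FR}. In step (2) we cut a planar domain by arcs and fill the pieces separately, as Alarc\'on and Forstneri\v c do for maps from Riemann surfaces \cite{AF2}, and we glue with the splitting lemma of \cite{F1}. The idea of changing the source coordinates to make the boundary fibres thin comes from the proofs that K3 surfaces \cite{OAI} and strongly dominable manifolds \cite{ADGWX} are Oka. In those works the maps are subject to no differential equation, whereas here every operation has to preserve the contact structure. The dimension three is essential in step (1). We make no claim about higher dimensions or about the parametric $h$--principle.

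The article is organized as follows. Section \ref{sec:rel} introduces the differential relations, and Section \ref{sec:state} states the results. Section \ref{sec:approx} contains steps (1)--(3) and Section \ref{sec:proofs} contains steps (4) and (5). Some consequences are collected in Section \ref{sec:appl}.

\section{Contact immersions and their differential relations}\label{sec:rel}

\subsection{The standard models}
Contact forms, contact maps and vector fields are holomorphic. ``Near $K$'' means on an open neighbourhood of $K$. A \emph{Stein compact} is a compact set with a basis of Stein neighbourhoods.

A contact structure on a threefold $X$ is the kernel $\xi$ of a $1$--form $\alpha$ with values in a line bundle $N$ such that $\alpha\wedge d\alpha$ has no zeros. A \emph{contact immersion} between contact threefolds is a local biholomorphism that preserves the contact structures.

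We give $\CC^3$ the form $\alpha_\st=dz-y\,dx$. It is the open subset $\{u\ne0\}$, with $y=v/u$, of the manifold of line elements of the $(x,z)$--plane,
$$
\LL=\CC^2_{x,z}\times\PP^1_{[u:v]},\qquad \xi_\LL=\ker(u\,dz-v\,dx).
$$
Every automorphism of $\CC^2$ acts on $\LL$ by a contact automorphism. For a linear one, the action is
\begin{equation}\label{eq:lin}
(x',y',z')=\Big(ax+bz,\ \frac{c+dy}{a+by},\ cx+dz\Big).
\end{equation}
We shall also use the Legendre transformation
\begin{equation}\label{eq:leg}
(x,y,z)\longmapsto(y,\,-x,\,z-xy),
\end{equation}
and the maps
\begin{equation}\label{eq:psi}
\Psi(x,y,z)=\Big(\varphi,\ \frac{\lambda y+\lambda'z+b'}{\varphi'},\ \lambda z+b\Big),
\end{equation}
where $\varphi,\lambda,b$ are functions of $x$ and $\varphi'\lambda$ has no zeros. These satisfy $\Psi^*\alpha_\st=\lambda\alpha_\st$. They include the \emph{translations} $(x+x_0,\,y+y_0,\,z+z_0+y_0x)$.

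A contact vector field $V$ is determined by its \emph{Hamiltonian} $\alpha(V)$, which can be any section of $N$. On $\CC^3$ the field with Hamiltonian $H$ is
$$
V_H=-H_y\,\partial_x+(H_x+yH_z)\,\partial_y+(H-yH_y)\,\partial_z,
$$
and $[V_H,V_G]$ has Hamiltonian $\{H,G\}=V_HG-H_zG$.

\subsection{The Darboux equations}
Let $\alpha$ be an $N$--valued contact form on $X$. We study the equation $\calD f=\alpha$, for sections $f$ of a vector bundle $E\to X$, in two cases.
\begin{enumerate}
\item[(I)] Here $N=X\times\CC$, $f=(x,y,z,g)$ consists of four functions, and
$$\calD f=e^g(dz-y\,dx),\qquad \calD f\wedge d\calD f=e^{2g}\,dx\wedge dy\wedge dz.$$
\item[(II)] Here $N$ is arbitrary, $f=(x,z,u,v)$ consists of two functions and two sections of $N$, and
$$\calD f=u\,dz-v\,dx,\qquad \calD f\wedge d\calD f=dx\wedge(u\,dv-v\,du)\wedge dz.$$
\end{enumerate}
A solution of (II) is the same as a contact immersion $X\to\LL$. A solution of (I) is a contact immersion $F:X\to\CC^3$ together with a logarithm of $\alpha/F^*\alpha_\st$.

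In both cases $\calD f\wedge d\calD f$ depends only on the $1$--jet of $f$. We write it as $J(j^1f)$, where $J$ is defined on the bundle $E^{(1)}$ of $1$--jets of holomorphic sections.

\begin{definition}
A \emph{formal immersion} is a continuous section $\sigma$ of $E^{(1)}$ such that $J(\sigma)$ has no zeros. It is \emph{normalized} if $J(\sigma)=\alpha\wedge d\alpha$.
\end{definition}

The jet of a solution is a normalized formal immersion. Any formal immersion, and any homotopy of them, can be normalized by multiplying the formal derivative of $x$ by the function $(\alpha\wedge d\alpha)/J(\sigma)$.

\subsection{The local $h$--principle}
A principal subspace of a $1$--jet bundle consists of the jets at one point that have a given value and a given derivative along a complex hyperplane. Both $J$ and the expression $\beta\wedge d\beta$, for $N$--valued $1$--forms $\beta$, are affine on principal subspaces. Hence the relations $J\ne0$ and $\beta\wedge d\beta\ne0$ have open and ample realifications in the sense of \cite{GS}. The following is therefore a special case of \cite[Lemma 5.1]{GS}; see also \cite{FS,F4}.

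\begin{theorem}\label{thm:local}
Let $\calR$ be one of these two relations. Let $K\subset X$ be compact, and let $M$ be a totally real disc such that $S=K\cup M$ is a Stein compact. Let $(P,P_0)$ be $(\{0\},\emptyset)$ or $([0,1],\{0,1\})$. Consider a family of formal solutions of $\calR$ near $S$, parametrized by $P$, which are holonomic near $K$, and holonomic near $S$ for parameters in $P_0$. On a smaller neighbourhood of $S$, this family is homotopic relative to $P_0$ to a family of holonomic solutions, by a homotopy that is arbitrarily small over $K$.
\end{theorem}

\section{Statements of the Theorems}\label{sec:state}

\begin{theorem}[Global Darboux theorem]\label{thm:darboux}
Let $X$ be a Stein manifold of dimension three and let $\alpha$ be a contact form on $X$ with values in a line bundle $N$.
\begin{enumerate}
\item If $N=X\times\CC$, there are holomorphic functions $x,y,z,g$ on $X$ such that
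$$\alpha=e^g(dz-y\,dx).$$
\item In general, there are holomorphic functions $x,z$ on $X$ and holomorphic sections $u,v$ of $N$ such that
$$\alpha=u\,dz-v\,dx.$$
\end{enumerate}
Thus $(X,\ker\alpha)$ admits a contact immersion into $\LL$, and it admits one into $\CC^3$ if and only if $N$ is trivial.
\end{theorem}

This is the case $K=\emptyset$ of the next result, which is proved in Section \ref{sec:proofs}.

\begin{theorem}[$h$--principle with approximation]\label{thm:h}
Let $X$ and $\alpha$ be as above, and consider either of the equations {\rm(I)} and {\rm(II)}. Let $K\subset X$ be a compact $\mathcal O(X)$--convex set and let $f_0$ be a solution near $K$.
\begin{enumerate}
\item There is a normalized formal immersion $\sigma$ on $X$ that equals $j^1f_0$ near $K$.
\item For every such $\sigma$ there is a solution $f$ on $X$, arbitrarily close to $f_0$ on $K$, such that $j^1f$ is homotopic to $\sigma$ through normalized formal immersions. The homotopy can be chosen arbitrarily small over $K$.
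\end{enumerate}
\end{theorem}

A function without zeros has a logarithm near a convex set. Taking $X=\CC^3$ we therefore get the following Runge theorem, in which no injectivity is assumed.

\begin{corollary}
Every contact immersion from a neighbourhood of a compact convex set $K\subset\CC^3$ to $\CC^3$ is a uniform limit on $K$ of contact immersions $\CC^3\to\CC^3$.
\end{corollary}

\begin{remark}
The factor $e^g$ cannot be omitted. If $\alpha=dz-y\,dx$, then $z$ has derivative $1$ along the Reeb field, so there are no periodic Reeb orbits. The form $dw/w-y\,dx$ on $\CC^2\times\CC^*$ does have them.
\end{remark}

\section{Holomorphic approximation}\label{sec:approx}

From now on the target $Y$ is either $\CC^3$ or $\LL$, and contact immersions take values in $Y$ unless another target is indicated.

\begin{definition}
Compact sets $K\subset L$ in a contact threefold form a \emph{Runge pair} if every contact immersion near $K$ is a uniform limit on $K$ of contact immersions near $L$.

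A contact immersion $F$ near a compact set $Q\subset\CC^3$ is \emph{extendable at $Q$} if $Q$ has a bounded open neighbourhood $U$ with the following property: for every ball containing $U$, the map $F$ is a uniform limit on $U$ of contact immersions of that ball.
\end{definition}

It is important that $U$ depends neither on the ball nor on the accuracy. If $\pi:\CC^3\to\CC^3$ is a contact immersion and $F$ is extendable at $\pi(Q)$, then $F\circ\pi$ is extendable at $Q$.

\subsection{Gluing}
We recall Gray's stability theorem (see the appendix of \cite{AFL}). For a smooth path of contact forms $\alpha_t$ there is a unique field $Z_t\in\ker\alpha_t$ such that $\dot\alpha_t+\iota_{Z_t}d\alpha_t$ vanishes on $\ker\alpha_t$. Wherever its flow is defined, it carries $\ker\alpha_s$ to $\ker\alpha_t$. Applied to a segment of forms, this gives the following.

\begin{lemma}\label{lem:gray}
Let $\alpha$ be a contact form on $\Omega$ and let $\Omega'\Subset\Omega$. For every $\alpha'$ uniformly close to $\alpha$ there is an injective holomorphic map $\gamma:\Omega'\to\Omega$ with $\gamma^*\ker\alpha'=\ker\alpha$. It depends smoothly on $\alpha'$ and tends to the identity as $\alpha'\to\alpha$.
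\end{lemma}

\begin{lemma}\label{lem:glue}
Let $A,B$ be compact sets in a contact threefold $(X,\xi)$ such that $A\cup B$ is a Stein compact and $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Let $F$ be a contact immersion near $A$. Suppose that $G_\nu$ are contact immersions on a fixed neighbourhood of $B$ which converge to $F$ on a fixed neighbourhood of $A\cap B$. Then $F$ is a uniform limit on $A$ of contact immersions near $A\cup B$.
\end{lemma}

\begin{proof}
All neighbourhoods in this proof are independent of $\nu$. For large $\nu$ we have $G_\nu=F\circ\gamma_\nu$ near $A\cap B$, where the maps $\gamma_\nu$ are injective and tend to the identity. By the splitting lemma \cite[Theorem 4.1]{F1} there are injective holomorphic maps $a_\nu$ near $A$ and $b_\nu$ near $B$, tending to the identity, such that $\gamma_\nu\circ b_\nu=a_\nu$ near $A\cap B$. Hence $F\circ a_\nu$ and $G_\nu\circ b_\nu$ define a local biholomorphism $F_\nu$ near $A\cup B$.

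The contact structure $\xi_\nu$ induced by $F_\nu$ equals $a_\nu^*\xi$ near $A$ and $b_\nu^*\xi$ near $B$, so it tends to $\xi$. Choose a splitting $TX=\xi\oplus N$ on a Stein neighbourhood of $A\cup B$. The forms that define $\xi_\nu$ and are the identity on $N$ then converge. Composing $F_\nu$ with the map given by Lemma \ref{lem:gray} finishes the proof.
\end{proof}

\subsection{Transverse discs}
We use Wermer's theorem: the polynomial hull of a real analytic Jordan curve in $\CC^m$, minus the curve, is empty or is an irreducible analytic curve (\cite{W}; see also \cite[Chapters 3 and 4]{St}). Consequently, if $c$ is a holomorphic immersion near a closed disc $D$ with real analytic boundary, and no point of $\partial D$ has the same image as another point of $D$, then $c(D)$ is polynomially convex. By taking intersections, the image of a compact convex subset of $\CC$ under a holomorphic embedding of a neighbourhood is polynomially convex.

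\begin{lemma}\label{lem:disc}
Let $Q=\{p\}\times D$, with $p\in\CC^2_{x,y}$ and $D\subset\CC_z$ compact and convex. Let $F$ be a contact immersion near $Q$ that is injective on $Q$. If $Y=\LL$, assume also that the projection $c$ of $F(p,\cdot)$ to $\CC^2$ has finitely many double points on a neighbourhood of $D$. Then $F$ is extendable at $Q$.
\end{lemma}

\begin{proof}
\emph{The case $Y=\CC^3$.} The Hamiltonians $x^k$, $y^k$ and $xz$ have complete flows. We have
$$
\{x^{k+1},y^{l+1}\}=(k+1)(l+1)x^ky^l,
$$
and, for a polynomial $h(x,y)$,
$$
\{xz,hz^m\}=h_yz^{m+1}+\big(xyh_y+(m-1)xh\big)z^m .
$$
By induction on the degree in $z$, they generate the Lie algebra of all polynomials. By the usual product formulas \cite[Sections 4.8 and 4.9]{F2}, the flow of a time-dependent polynomial contact field is therefore a locally uniform limit of contact automorphisms of $\CC^3$, wherever it is defined.

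After translations we may assume that $0\in Q$ and $F(0)=0$. Put $\delta_s(x,y,z)=(sx,sy,s^2z)$ and $F_s=\delta_s^{-1}\circ F\circ\delta_s$. The third component of $F$ has no linear terms in $x,y$, so $F_s$ is holomorphic across $s=0$, and $F_0$ is a polynomial contact automorphism. For $s\in[0,1]$ we have $\delta_s(Q)\subset Q$. Thus $F_s$ is injective near $Q$, and $F_s(Q)$ is polynomially convex.

The set $\{(s,F_s(q)):s\in[0,1],\,q\in Q\}\subset\CC^4$ lies over a real segment and has polynomially convex fibres, so it is polynomially convex. The Hamiltonian generating the isotopy $F_s$ is holomorphic near this set. By the Oka--Weil theorem it is a limit of polynomials on a fixed neighbourhood. Hence $F=F_1$ is a limit of contact automorphisms on a fixed neighbourhood of $Q$.

\emph{The case $Y=\LL$.} It suffices to find an automorphism of $\CC^2$ that moves $F(Q)$ into $\CC^3\subset\LL$. Let $e(z)$ be a holomorphic vector spanning the line element $F(p,z)$. Since $Q$ is transverse to the contact structure, $c'$ and $e$ are linearly independent. Enlarge $D$ to a disc $D'$ with real analytic boundary avoiding the double points of $c$. Then $C=c(D')$ is polynomially convex.

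On a Stein neighbourhood of $C$ choose a holomorphic function $h$ with $h|_C=0$ and $dh(e)\not\equiv0$. Let $q\not\equiv0$ be a polynomial vanishing to high order at the double points of $c$. For every function $w$ holomorphic near $D'$, the field $qwc'$ descends to the image curve. By Cartan's Theorem B it extends to a holomorphic field $W$ near $C$. The time-one map of $hW$ fixes $C$ pointwise. Since $dh(W)=0$ along $C$, its differential sends $e$ to $e+w\vartheta c'$, where $\vartheta=q\,dh(e)$.

Choose a linear function $\ell$ on $\CC^2$ such that $\ell(c')\not\equiv0$ and $\ell(e)\ne0$ at the zeros of $\vartheta$ in $D'$. Then $\ell(e)$ does not vanish at any zero of $\vartheta\ell(c')$. So there is a polynomial $k$ for which $w=(\exp k-\ell(e))/(\vartheta\ell(c'))$ is holomorphic near $D'$. With this choice $\ell(e+w\vartheta c')=\exp k$ has no zeros.

By the Oka--Weil and Anders\'en--Lempert theorems \cite{AL,FR}, the time-one map of $hW$ is a limit of automorphisms of $\CC^2$ on a neighbourhood of $C$. A close enough automorphism, followed by a linear map that makes $\ell$ the first coordinate, gives all the line elements of $F(Q)$ finite slope.
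\end{proof}

\begin{lemma}\label{lem:generic}
Let $P\subset\CC^2_{x,y}$ and $D\subset\CC_z$ be compact and convex, and let $F$ be a contact immersion near $P\times D$. There are contact maps $\gamma$, arbitrarily close to the identity near $P\times D$, such that $F\circ\gamma$ is extendable at $\{p\}\times D$ for all $p\in P$ outside a countable union of local analytic curves.
\end{lemma}

\begin{proof}
Let $U$ be a neighbourhood of $P\times D$, relatively compact in the domain of $F$. Let $\mathcal V$ be the four-dimensional manifold of pairs of distinct points of $U$ with the same coordinates $(x,y)$. We take for $\gamma$ the time-one maps of small Hamiltonians of degree at most $3$. The corresponding fields span the tangent spaces at any two distinct points simultaneously.

The projection of $F\circ\gamma$ to $\CC^2_{x,z}$ is an immersion on each line $\{p\}\times\CC$. So the pairs in $\mathcal V$ that it identifies stay away from the diagonal, uniformly in $\gamma$. By the transversality theorem, for generic $\gamma$ the pairs in $\mathcal V$ with the same image in $Y$ form a curve $\mathcal Z_1$, and those with the same image in $\CC^2$ form a surface $\mathcal Z_2$. The points $p$ that lie under $\mathcal Z_1$, or over which $\mathcal Z_2$ has a fibre of positive dimension, are contained in a countable union of local analytic curves. At all other points Lemma \ref{lem:disc} applies.
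\end{proof}

\subsection{Crossing a wall}

\begin{proposition}\label{prop:wall}
Let $\Delta=\{\re x\le\beta(\im x)\}\subset\CC$, where $\beta$ is smooth and bounded, and let $\Gamma=\partial\Delta$. Let $L\subset\CC^3$ be a Stein compact and put $K=L\cap\{x\in\Delta\}$. Let $Q$ be a compact set containing $L\cap\{x\in\Gamma\}$, such that $x(Q)$ is a connected subset of $\Gamma$ and the slices $Q_t=Q\cap\{x=t\}$ are convex.

If $F$ is a contact immersion near $K\cup Q$ that is extendable at every $Q_t$, then $F$ is a uniform limit on $K$ of contact immersions near $L$.
\end{proposition}

\begin{proof}
We may assume that $Q\ne\emptyset$. By compactness, there are points $t_1,\dots,t_m$ dividing $x(Q)$ into consecutive closed arcs $I_0,\dots,I_m$ such that $Q\cap\{x\in I_j\}$ lies in an open set $U_j$ as in the definition of extendability. Take a closed rectangle $\Pi$ whose interior contains $x(L\cup Q)$ and which is cut in two by $\Gamma$. We shall join each $t_j$ to the right side of $\Pi$ by a smooth arc $\ell_j\subset\Pi$. These arcs are pairwise disjoint and meet $\Delta$ only at their initial points.

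\emph{Step 1: folding the arcs.} We choose $\ell_j$ and smooth functions $(\varphi,\lambda,b)$ on it, equal to $(x,1,0)$ near $t_j$, so that formula \eqref{eq:psi} maps $L\cap\{x\in\ell_j\}$ into $U_{j-1}\cap U_j$. Here derivatives with respect to $x$ are taken along the arc.

Conjugation by a translation preserves the form \eqref{eq:psi}, so we may assume that $t_j=0$ and $0\in Q_0$. Regard $Q_0$ as a convex subset of $\CC^2_{y,z}$. Choose $\varepsilon>0$ such that
$$
\{|x|\le\varepsilon,\ \dist((y,z),Q_0)\le2\varepsilon\}\subset U_{j-1}\cap U_j .
$$
Choose $\varepsilon'\le\varepsilon$ such that $\dist((y,z),Q_0)\le\varepsilon$ on $L\cap\{|x|\le\varepsilon'\}$, and let $R>\varepsilon$ bound $|(y,z)|$ on $L$.

Let $\ell_j$ begin with a piece of length greater than $R/\varepsilon$ inside the disc $\{|x|<\varepsilon'\}$. On this piece take $\varphi=x$ and $b=0$. Let $\lambda$ be real, constant near the ends of the piece, and decreasing from $1$ to $\varepsilon/R$ with $|\lambda'|\le\varepsilon/R$. The last two components of $\Psi$ are $\lambda(y,z)+(\lambda'z,0)$. By convexity, this point is within $2\varepsilon$ of $Q_0$.

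On the rest of $\ell_j$ keep $\lambda=\varepsilon/R$ and $b=0$, and continue $\varphi$ as an immersed curve in $\{|x|<\varepsilon'\}$ with $|\varphi'|=1$. There $\Psi=(\varphi,\lambda y/\varphi',\lambda z)$, and the last two components have norm at most $\varepsilon$. This completes the choice.

\emph{Step 2: an entire folding map.} Put $S=(\Delta\cap\Pi)\cup\ell_1\cup\dots\cup\ell_m$, and set $(\varphi,\lambda,b)=(x,1,0)$ on $\Delta\cap\Pi$. The complement of $S$ is connected. By Mergelyan's theorem we can approximate $\log\varphi'$, $\lambda'/\lambda$ and $b'$ on $S$ by polynomials. Integration gives entire functions $\varphi,\lambda,b$, with $\varphi'\lambda$ nowhere zero, which are $C^1$--close on $S$ to the previous ones. They define a contact immersion $\Psi:\CC^3\to\CC^3$ which is as close to the identity on $K$ as we wish.

Let $\Pi_0,\dots,\Pi_m$ be the components of $\Pi\setminus S$, in order. If the approximation is close enough, $F\circ\Psi$ is defined near $L\cap\{x\in S\}$, and
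\begin{equation}\label{eq:sector}
\Psi\big(L\cap\{x\in S\cap\overline{\Pi}_j\}\big)\subset U_j,\qquad j=0,\dots,m.
\end{equation}

\emph{Step 3: filling.} Fix $\Psi$ and put
$$
A=L\cap\{\dist(x,S)\le2\kappa\},\qquad B=L\cap\{\dist(x,S)\ge\kappa\}.
$$
Then $B$ is the disjoint union of the compact sets $B_j=B\cap\{x\in\Pi_j\}$. For small $\kappa>0$ the map $F\circ\Psi$ is defined near $A$, and $\Psi(A\cap B_j)\subset U_j$ by \eqref{eq:sector}. Approximate $F$ on $U_j$ by contact immersions $G_{j,\nu}$ of a fixed ball containing $\Psi(L)$. Lemma \ref{lem:glue} applies to $F\circ\Psi$ near $A$ and the maps $G_{j,\nu}\circ\Psi$ near $B_j$, and gives the result.
\end{proof}

\subsection{Winding a box}

\begin{proposition}\label{prop:box}
Let $D_0\subset D_1$ and $D_3$ be compact convex subsets of $\CC$, and let $D_2\subset\CC$ be a closed round disc. Then $K=D_0\times D_2\times D_3$ and $L=D_1\times D_2\times D_3$ form a Runge pair.
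\end{proposition}

\begin{proof}
We approximate $D_0$ from outside by a polygon and remove its sides one at a time. After an affine change of the form \eqref{eq:psi}, it is thus enough to treat the case
$$
K=L\cap\{\re x\le0\}\ne\emptyset,\qquad D_2=\{|w|\le1\},\quad w=y-y_0 .
$$
Let $F$ be a contact immersion near $K$. Choose $a_0>0$ and convex boxes
$$
L'=D_1'\times\{|w|\le r_0\}\times D_3',\qquad L''=D_1''\times\{|w|\le r\}\times D_3'',
$$
with $L\subset\Int L'$ and $L'\subset\Int L''$, such that $F$ is defined near $K''=L''\cap\{\re x\le a_0\}$. Fix $r_0<r_1<r_2<r_3<r$.

\emph{Step 1: a helix of good discs.} Call $(x,w)$ \emph{good} if $F$ is extendable at $\{(x,y_0+w)\}\times D_3''$. This is an open condition. We replace $F$ by the perturbation given by Lemma \ref{lem:generic} for $K''$. Then, for all but countably many $x$, only countably many $w$ are not good. Choose $a\in(0,a_0)$ such that the line $\re x=a$ contains no exceptional $x$. Let $I=\{\theta\in\RR:a+i\theta\in D_1''\}$. If $I$ is empty, then $L\subset K''$ and we are done.

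We claim that there are a compact set $C$ of good pairs and, for all large $n$, smooth functions $\varrho_n:\RR\to(r_3,r)$ such that
\begin{equation}\label{eq:helix}
\big(a+i\theta,\ \varrho_n(\theta)e^{in\theta}\big)\in C\qquad\text{for all }\theta\in I.
\end{equation}
Indeed, over each $\theta\in I$ some circle $\{|w|=\varrho\}$ with $r_3<\varrho<r$ is good, and it remains good for nearby $\theta$. So we can divide $I$ into finitely many closed intervals, each with its own good radius. Over a division point, the two adjacent circles are joined by a good radial segment. A thin closed sector around this segment is good for all $\theta$ in a closed interval around the division point. Let $C$ be the union of these families of circles and sectors. For large $n$, each of the latter intervals contains a subinterval on which $e^{in\theta}$ points into the sector. We let $\varrho_n$ pass from one radius to the next on this subinterval. This proves the claim.

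\emph{Step 2: the shear.} Put $E(x)=e^{n(x-a)}$ and consider the contact automorphism
$$
\Theta(x,y,z)=\big(x,\ y+E(x),\ z+E(x)/n\big).
$$
As $n\to\infty$ it tends to the identity near $K$. So it suffices, for each large $n$, to approximate $F$ on $\Theta(K)$ by contact immersions near $\Theta(L)$.

On $\Theta(L')$ we have $|w-E(x)|\le r_0$. If also $|w|\le r$, then $|E(x)|\le2r$, and so $\re x\le a+n^{-1}\log 2r$. Hence for large $n$
\begin{equation}\label{eq:inner}
\Theta(L')\cap\{|w|\le r\}\subset K''.
\end{equation}
The set $T=\Theta(L')\cap\{|w|\ge r_1\}$ is a Stein compact, and on it $|E(x)/w-1|\le r_0/r_1<1$. Near $T$ we may therefore define, with the principal logarithm,
$$
s=x-\frac1n\log\frac{E(x)}{w}.
$$
Then $E(s)=w$, and $|x-s|\le c/n$ on $T$, with $c$ independent of $n$. Since $\alpha_\st=d(z-xy)+xE'(s)\,ds$, the map
$$
\chi=\big(s,\ -xE'(s),\ z-xy\big)
$$
is a contact embedding of a neighbourhood of $T$ into $\CC^3$. Its inverse is the restriction of the entire contact immersion $\pi(s,\eta,\zeta)=(x,y,z)$ given by
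$$
x=-\eta/E'(s),\qquad y=y_0+E(s),\qquad z=\zeta+xy .
$$

\emph{Step 3: crossing the wall.} We apply Proposition \ref{prop:wall} to $F\circ\pi$, the Stein compact $\chi(T)$, and
$$
\Delta=\{\re s\le a+n^{-1}\log\varrho_n(\im s)\}.
$$
On $T$, the condition $s\in\Delta$ means $|w|\le\varrho_n(\im s)$. By \eqref{eq:inner}, $F$ is defined near this part of $T$.

For $\theta\in I$ and $t=a+i\theta+n^{-1}\log\varrho_n(\theta)$, the map $\pi$ is affine and injective on the plane $\{s=t\}$. Let $Q_t$ be the convex subset of that plane with
$$
\pi(Q_t)=\{|x-t|\le c/n\}\times\{w=\varrho_n(\theta)e^{in\theta}\}\times D_3''.
$$
For large $n$ the sets $Q_t$ cover $\chi(T)\cap\{s\in\partial\Delta\}$, by \eqref{eq:inner} and because $D_1'\subset\Int D_1''$. By \eqref{eq:helix}, $\pi(Q_t)$ is within distance $O(1/n)$ of the disc over a point of $C$. As $C$ is compact and independent of $n$, for large $n$ the map $F\circ\pi$ is extendable at every $Q_t$.

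We obtain contact immersions near $T$ that converge to $F$ on $T\cap\{|w|\le r_3\}$. Finally, choose $r_1<r_2'<r_2$ and apply Lemma \ref{lem:glue} to
$$
A=\Theta(L)\cap\{|w|\le r_2\},\qquad B=\Theta(L)\cap\{|w|\ge r_2'\}.
$$
This is possible because $B\subset\Int T$. Since $\Theta(K)\subset A$, the proof is complete.
\end{proof}

\subsection{Convex subsets of a plane}

\begin{proposition}\label{prop:plane}
Let $Q$ be a compact convex subset of the plane $\{y=0\}$, or of a plane $\{x=t\}$. Every contact immersion $F$ near $Q$ is extendable at $Q$.
\end{proposition}

\begin{proof}
A translation followed by \eqref{eq:leg} sends $(t,y,z)$ to $(y,0,z)$. So we may assume that $Q\subset\{y=0\}=\CC^2_{x,z}$. For $P\subset\CC^2_{x,z}$ write $P^\delta=\{(x,z)\in P,\ |y|\le\delta\}$. It is enough to find a compact neighbourhood $P$ of $Q$ and $\delta>0$ with the following property.
\begin{itemize}
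\item[$(*)$] For every compact $P_1\supset P$, the map $F$ is a uniform limit on $P^\delta$ of contact immersions near $P_1^\delta$.
\end{itemize}
Indeed, $(*)$ gives approximating maps near $\{|y|\le\delta,\ |x|\le R,\ |z-xy|\le R\}$ for every large $R$. This set is a box in the coordinates \eqref{eq:leg}, so Proposition \ref{prop:box} lets us replace $|y|\le\delta$ by $|y|\le R$.

\emph{Case 1: $Q$ is a product of two convex sets.} For small $\varepsilon>0$ there is a neighbourhood $P=\{x\in D,\ z+\varepsilon x\in D'\}$ of $Q$, with $D,D'$ compact and convex, and a number $\delta<\varepsilon$ such that $F$ is defined near $P^\delta$. Consider the coordinates \eqref{eq:lin} with $(x',z')=(x,z+\varepsilon x)$, and then with $(x',z')=(z+\varepsilon x,x)$. In both of them $y'$ ranges over a round disc when $|y|\le\delta$. Proposition \ref{prop:box} enlarges $D$ in the first system and then $D'$ in the second. This proves $(*)$.

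\emph{Case 2: $Q$ is arbitrary.} Take for $P$ a small polytope around $Q$,
$$
P=\bigcap_{j=1}^m\{\re(a_jx+b_jz)\le c_j\},\qquad a_j\ne0 .
$$
Take $\delta$ so small that $F$ is defined near $P^\delta$ and $a_j+b_jy\ne0$ for $|y|\le\delta$. We may assume that $P_1$ is convex. We pass from $P$ to $P_1$ by dropping the $m$ inequalities one at a time. At the $j$-th step we use the coordinates \eqref{eq:lin} with $(x',z')=(a_jx+b_jz,z)$. In these coordinates the new set is convex, and the old one is its intersection with $\{\re x'\le c_j\}$. Each slice $\{x'=t\}$ is the product of a disc in $y'$ and a convex set in $z'$. By Case 1, Proposition \ref{prop:wall} applies. This proves $(*)$.
\end{proof}

Combining Propositions \ref{prop:wall} and \ref{prop:plane} we obtain the following.

\begin{corollary}\label{cor:cap}
For every compact convex set $L\subset\CC^3$ and every $c\in\RR$, the sets $L\cap\{\re x\le c\}$ and $L$ form a Runge pair.
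\end{corollary}

\section{Proofs of the Theorems}\label{sec:proofs}

\subsection{Extension through regular levels}
In this subsection $\rho$ is a smooth strongly plurisubharmonic function on a contact threefold $(\Omega,\xi)$, and $\Omega_c=\{\rho\le c\}$. We fix $a<b$ and assume that $\Omega_c$ is compact for some $c>b$, and that $\rho$ has no critical values in $[a,b]$. We also fix a compact set $K\subset\{\rho<a\}$.

\begin{proposition}\label{prop:noncrit}
Every contact immersion near $\Omega_a$ is a uniform limit on $K$ of contact immersions near $\Omega_b$.
\end{proposition}

The proof needs a definition and two lemmas.

\begin{definition}
A regular point $p$ of $\rho$ is \emph{tame} if there are holomorphic coordinates $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ centred at $p$, and a closed coordinate ball $\BB$ around $p$, such that:
\begin{enumerate}
\item $\rho=\rho(p)+\re\zeta_1+q(\zeta)+o(|\zeta|^2)$, where $q$ is a positive definite quadratic form;
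\item for every compact convex $L\subset\BB$ and every $c\in\RR$, the sets $L\cap\{\re\zeta_1\le c\}$ and $L$ form a Runge pair.
\end{enumerate}
\end{definition}

Condition (1) holds whenever $\zeta_1$ is twice the Levi polynomial of $\rho$ at $p$.

\emph{If $d\rho$ does not vanish on $\xi_p$, then $p$ is tame.} To see this, let $x$ be twice the Levi polynomial. Near $p$, the line field $\xi\cap\ker dx$ has independent first integrals $x$ and $z$. Then $\xi=\ker(dz-y\,dx)$ for some function $y$. After a translation, $(x,y,z)$ are Darboux coordinates centred at $p$, and condition (2) is Corollary \ref{cor:cap}.

\begin{lemma}\label{lem:flow}
Let $K_1\subset\{\rho<a\}$ be a compact neighbourhood of $K$. Suppose that there are contact vector fields $V$ on $\Omega$, arbitrarily small on $K_1$, such that every point of $\{a\le\rho\le b\}$ where $2\re\partial\rho(V)\ge-1$ is tame. Then the conclusion of Proposition \ref{prop:noncrit} holds.
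\end{lemma}

\begin{proof}
\emph{One bump.} Let $p$ be a tame point with $\rho(p)=c\in[a,b]$. Shrink $\BB$ so that it misses $K_1$, the real Hessian of $\rho$ is positive definite on it, and $\rho-c\ge\re\zeta_1+\varepsilon|\zeta|^2$ there, for some $\varepsilon>0$. For small $\delta>0$ we have $\rho>c$ on $\partial\BB\cap\{\re\zeta_1\ge-3\delta\}$. Choose a smooth function $\chi_p\ge0$, positive at $p$, with support in $\Int\BB\cap\{\re\zeta_1>-\delta\}$.

Suppose that $\rho_1$ and $\rho_2=\rho_1-\tau\chi_p$, with $\tau\ge0$, are $C^2$--close to $\rho-c$. We claim that every contact immersion $F$ near $\{\rho_1\le0\}$ is a limit on $K_1$ of contact immersions near $D=\{\rho_2\le0\}$. The set $L=\BB\cap\{\rho_2\le\kappa\}$ is convex. For small $\kappa>0$ the map $F$ is defined near $L\cap\{\re\zeta_1\le-\delta\}$. Hence it is a limit on this set of contact immersions near $L$. The claim follows from Lemma \ref{lem:glue}, applied to
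$$
A=D\setminus\big(\BB\cap\{\re\zeta_1>-2\delta\}\big),\qquad
B=D\cap\BB\cap\{\re\zeta_1\ge-3\delta\}\subset\Int L .
$$

\emph{One level.} Fix $V$ and let $\phi_t$ be its flow in real time. The derivative of $\rho$ along the flow is $\dot\rho=2\re\partial\rho(V)$. For $c\in[a,b]$, the compact set $\Sigma=\{\rho=c,\ \dot\rho\ge-1\}$ consists of tame points. Choose a finite sum $\chi$ of functions $\chi_p$ such that $\chi\ge1$ near $\Sigma$. There is a constant $R$ such that, for all small $\tau>0$,
$$
\phi_{2\tau}(\Omega_{c+\tau})\subset\{\rho\le c-\tau+R\tau\chi\}.
$$
Indeed, near $\Sigma$ this holds for large $R$. Near the rest of $\{\rho=c\}$ it holds because $\dot\rho<-1$, and away from this level it is clear.

Let $F$ be a contact immersion near $\Omega_{c-\tau}$. Adding the bumps one at a time, we approximate it on $K_1$ by a contact immersion $F'$ near $\{\rho\le c-\tau+R\tau\chi\}$. Then $F'\circ\phi_{2\tau}$ is a contact immersion near $\Omega_{c+\tau}$. The number $\tau=\tau(c)\le1/2$ does not depend on $F$.

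\emph{Conclusion.} Cover $[a,b]$ by finitely many intervals $(c-\tau(c),c+\tau(c))$, with no point in more than two of them, and cross these intervals in order. The total time $t$ of the flow is at most $2(b-a+1)$. If $V$ is small on $K_1$, the orbits of $K$ remain in $\Int K_1$ for this time. The resulting map is then arbitrarily close on $K$ to $F\circ\phi_t$, which tends to $F$ as $V|_{K_1}\to0$.
\end{proof}

To find such vector fields we use two known results. Let $K'\subset\CC^3$ be compact and polynomially convex, and let $M\subset\CC^3$ be a compact smooth totally real surface, possibly with boundary.
\begin{itemize}
\item For every $k$, there are arbitrarily $C^k$--small perturbations $M'$ of $M$ such that $K'\cup M'$ is polynomially convex \cite[Theorem 1.4]{AW}.
\item In that case, every continuous function on $K'\cup M'$ that is holomorphic near $K'$ is a uniform limit of polynomials \cite{OPW}.
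\end{itemize}

\begin{lemma}\label{lem:C3}
Proposition \ref{prop:noncrit} holds if $\Omega$ is an open subset of $(\CC^3,\alpha_\st)$ and $K$ is polynomially convex.
\end{lemma}

\begin{proof}
\emph{Step 1: the set of tangencies.} Let $e_1,\dots,e_4$ be the real polynomial frame of $\xi$ determined by $\partial_y$ and $\partial_x+y\partial_z$. Put
$$
S=\{e_1\rho=\dots=e_4\rho=0\},\qquad T=S\cap\{\det(e_ie_j\rho)=0\}.
$$
Points outside $S$ are tame. The set $S\setminus T$ is a smooth real surface whose tangent planes are complementary to $\xi$.

After slightly enlarging $[a,b]$ and shrinking $\Omega$, we may replace $\rho$ by a $C^2$--close generic real polynomial of large degree. Then $T$ meets each level of $\rho$ in a finite set. Indeed, the symmetric part of $(e_ie_j\rho)$ can be prescribed freely, so $T$ is defined by an algebraic condition of codimension $5$ on the $2$--jet of $\rho$. The $2$--jets at two distinct points are independent. Hence, for generic $\rho$, the semialgebraic set
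$$
\{(p,q)\in T\times T:\ p\ne q,\ \rho(p)=\rho(q)\}
$$
has dimension at most $12-11=1$. If a level contained infinitely many points of $T$, it would contain an arc of them, and this dimension would be at least $2$.

By compactness of $[a,b]$, it suffices to find, for each $c\in[a,b]$, a number $\varepsilon>0$ such that every contact immersion near $\Omega_{c-\varepsilon}$ is a limit on $K$ of contact immersions near $\Omega_{c+\varepsilon}$.

On $S$ we have $\partial\rho=\mu\,\alpha_\st$, where $\mu=\rho_z$ is nonzero at regular points of $\rho$. Let $p_1,\dots,p_m$ be the points of $T$ on the level $c$. The set $K\cup\{p_1,\dots,p_m\}$ is polynomially convex. Choose a small polynomially convex compact neighbourhood $K'$ of it, which is a disjoint union of compact neighbourhoods $K_0'\subset\{\rho<a\}$ of $K$ and $K_j'$ of $p_j$. We may assume that $\re(\mu/\mu(p_j))>3/4$ on $K_j'$.

Choose $\varepsilon$ so that the shell $W=\{|\rho-c|\le3\varepsilon\}$ is compact, misses $K_0'$, contains no critical points, and satisfies $T\cap W\subset\Int K'$. The compact set $(S\cap W)\setminus\Int K'$ lies in the interior of a compact surface with boundary $M\subset S\setminus T$, which misses $K_0'$ and on which $\mu\ne0$.

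\emph{Step 2: moving the tangencies.} A generic real surface in $\CC^3$ is totally real. So there is a totally real surface $M'$, arbitrarily $C^3$--close to $M$, such that $K'\cup M'$ is polynomially convex. We claim that there is a function $\rho'$, arbitrarily $C^2$--close to $\rho$, whose set of tangencies $S'$ satisfies
\begin{equation}\label{eq:tang}
S'\cap W\subset K'\cup M' .
\end{equation}
Identify a tubular neighbourhood of $M$ with a neighbourhood of the zero section of $\xi|_M$, with points $(q,\nu)$, so that $M'$ is a graph $\nu=\nu_0(q)$. (Shrink $M$ and $M'$ slightly for this purpose.) Put $\psi(q,\nu)=\langle\beta(q),\nu-\nu_0(q)\rangle$, where the section $\beta$ of the dual bundle is determined by $d\psi|_\xi=-d\rho|_\xi$ along $M'$. Then $\psi$ is $C^2$--small. Let $\rho'=\rho+\chi\psi$, where $\chi$ is a fixed cutoff function equal to $1$ near $(S\cap W)\setminus\Int K'$.

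Outside a small neighbourhood of $S$ the function $\rho'$ has no tangencies in $W$. Where $\chi=1$, the equation $d\rho'|_\xi=0$ has a unique small solution in each fibre, because $\det(e_ie_j\rho)\ne0$. This solution is the point of $M'$. Thus \eqref{eq:tang} holds.

\emph{Step 3: the Hamiltonian.} Define $H_0=0$ near $K_0'$ and $H_0=-1/\mu(p_j)$ near $K_j'$. Extend it continuously to $M'$ by convex combinations of these constants and $-1/\mu$. We can arrange that $2\re(\mu H_0)<-3/2$ on $M'\cup K_1'\cup\dots\cup K_m'$. Approximate $H_0$ on $K'\cup M'$ by polynomials $H$. The fields $V_H$ tend to zero on a fixed neighbourhood of $K$. On $S'\cap W$ we have, by \eqref{eq:tang},
$$
2\re\partial\rho'(V_H)=2\re(\rho'_zH)<-1 .
$$
Lemma \ref{lem:flow} now applies to $\rho'$ on the interval $[c-2\varepsilon,c+2\varepsilon]$. Since we may assume that $|\rho'-\rho|<\varepsilon$, this gives the required extension.
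\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:noncrit})]
We show that every regular point $p$ is tame. Lemma \ref{lem:flow} then applies with $V=0$.

Identify a neighbourhood of $p$ with an open subset of $(\CC^3,\alpha_\st)$, and choose coordinates $\zeta$ satisfying condition (1). A sufficiently small open $\zeta$--ball $\BB'$ is also convex in $\CC^3$. Hence its compact $\zeta$--convex subsets are polynomially convex. Let $\BB\subset\BB'$ be a smaller closed ball. Let $L_0\subset L\subset\BB$ be compact $\zeta$--convex sets, and let $F$ be a contact immersion near $L_0$. We may assume that $L_0\ne\emptyset$.

There is a smooth strictly convex function of $\zeta$ with one sublevel set that is a neighbourhood of $L_0$ inside the domain of $F$, and a larger one that contains $L$ and lies in $\BB'$. For example, take a regularized maximum of suitably scaled defining functions of two such sets. Lemma \ref{lem:C3}, applied to this function, shows that $(L_0,L)$ is a Runge pair.
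\end{proof}

\begin{remark}\label{rem:log}
Proposition \ref{prop:noncrit} also holds for solutions of $\calD f=\alpha$. In case (II) this is the same statement. In case (I), approximate on a sublevel set $\Omega_{a'}\supset K$ with $a'$ slightly smaller than $a$. The logarithm $g$ then continues to a neighbourhood of $\Omega_b$, which deformation retracts onto $\Omega_{a'}$.
\end{remark}

\subsection{Extension through a critical point}
Let $X$ and $\alpha$ be as in Theorem \ref{thm:h}. Let $\rho$ be a strongly plurisubharmonic Morse exhaustion function on $X$, and put $X_c=\{\rho\le c\}$.

Suppose that $a<b$ are regular values with exactly one critical point between them. Let $M$ be the part of its stable disc lying in $\{\rho\ge a\}$. We use the following standard facts (\cite[Theorem 8.5]{CE}; see also \cite[Section 3.11]{F2}). The disc $M$ is totally real, and $S=X_a\cup M$ is a Stein compact and a deformation retract of $X_b$. Moreover, for every neighbourhood $U$ of $S$ there are a strongly plurisubharmonic exhaustion function $\tau$ and an interval $[c,d]$ of regular values of $\tau$ such that
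\begin{equation}\label{eq:tau}
S\subset\{\tau<c\},\qquad\{\tau\le c\}\subset U,\qquad\{\tau\le d\}=X_b .
\end{equation}

\begin{proposition}\label{prop:crit}
Let $a<b$ be regular values with at most one critical point between them. Let $f$ be a solution of $\calD f=\alpha$ near $X_a$, and let $\sigma$ be a normalized formal immersion on $X$ that equals $j^1f$ near $X_a$. Then $\sigma$ is homotopic, through normalized formal immersions, to one that equals $j^1f'$ near $X_b$, where $\calD f'=\alpha$. The homotopy can be chosen arbitrarily small over $X_a$.
\end{proposition}

\begin{proof}
If there is no critical point, apply Remark \ref{rem:log}, starting from a level slightly above $a$. The linear homotopy from $j^1f$ to $j^1f'$ over $X_a$ extends, because a neighbourhood of $X_b$ deformation retracts onto $X_a$. It remains to normalize it.

Suppose now that there is one critical point. Choose $a<a_1<a_2<a_3<a_4$ below the critical value such that $f$ is defined, and $\sigma=j^1f$, near $X_{a_4}$. Put $S_i=X_{a_i}\cup M$.

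\emph{Step 1: an immersion.} Apply Theorem \ref{thm:local} to the relation $J\ne0$. We obtain a holomorphic section $f_1$ near $S_4$ and a homotopy $\sigma_t$ of formal immersions from $\sigma$ to $j^1f_1$, arbitrarily small over $X_{a_4}$. The form $\alpha_1=\calD f_1$ is a contact form, and it is close to $\alpha$ on $X_{a_4}$.

\emph{Step 2: a path of contact forms.} Near $X_{a_3}$, the segment from $\alpha$ to $\alpha_1$ consists of contact forms. It extends to a path of formal contact forms near $S_3$ with the same endpoints. Indeed, the map $j^1\beta\mapsto(\beta,\beta\wedge d\beta)$ makes the fibre of the contact relation an affine bundle over $(\CC^3\setminus\{0\})\times\CC^*$. The first factor is $4$--connected, while $\dim(M\times[0,1])\le4$. For the second factor the required extension is provided by $J(\sigma_t)$, which stays close to $\alpha\wedge d\alpha$ on $X_{a_4}$.

By Theorem \ref{thm:local} there is a path $\alpha_t$ of contact forms on a neighbourhood $U$ of $S_3$, from $\alpha_0=\alpha$ to $\alpha_1$, all arbitrarily close to $\alpha$ on $X_{a_3}$. After shrinking $U$ we may assume that the path is smooth in $t$. Put $\xi_t=\ker\alpha_t$.

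\emph{Step 3: a Gray flow that is small on $X_a$.} Lemma \ref{lem:gray} gives a smooth isotopy $\gamma_t$ near $X_{a_2}$, close to the identity, with $\gamma_0=\mathrm{Id}$ and $\gamma_t^*\xi_t=\xi_0$. Its generating field is defined near $X_{a_1}$. There it is the sum of the Gray field $Z_t$ of the path $\alpha_t$ and a contact field of $\xi_t$. By the Oka--Weil theorem, approximate the Hamiltonian of the latter on $[0,1]\times X_{a_1}$ by a continuous path of global sections of $N$.

Adding the corresponding contact fields to $Z_t$, we obtain a time-dependent field on all of $U$. Its flow $\phi_{s,t}$, from time $s$ to time $t$, satisfies $\phi_{s,t}^*\xi_t=\xi_s$ wherever it is defined. Near $X_a$ the flow is defined for all $s,t\in[0,1]$ and is close to $\gamma_t\circ\gamma_s^{-1}$, hence to the identity.

\emph{Step 4: transport.} Choose $\tau$ as in \eqref{eq:tau} for $S_3$ and $U$. Choose $c'\in(c,d)$ with $\{\tau\le c'\}\subset U$. Divide $[0,1]$ into intervals $[s,t]$ so short that $\phi_{s',t}$ maps $\{\tau\le c\}$ into $\{\tau<c'\}$ for all $s'\in[s,t]$.

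Let $F_t$ be a contact immersion for $\xi_t$ near $\{\tau\le c'\}$. Then $F_t\circ\phi_{s,t}$ is a contact immersion for $\xi_s$ near $\{\tau\le c\}$. By Proposition \ref{prop:noncrit}, it can be approximated on a neighbourhood of $S_3$ by a contact immersion $F_s$ for $\xi_s$ near $\{\tau\le c'\}$. We start with the map $F_1$ defined by $f_1$ and descend to $s=0$. One more application of Proposition \ref{prop:noncrit} gives a contact immersion $F'$ for $\xi_0=\xi$ near $X_b$.

Near $S_3$, each map $F_t\circ\phi_{s',t}$ defines a solution of the Darboux equation for $\alpha_{s'}$. In case (I) the logarithm is followed by continuity and by Remark \ref{rem:log}. In particular $F'$ defines a solution $f'$ for $\alpha$. Bridging the finitely many approximations by linear interpolation, we obtain a path from $j^1f_1$ to $j^1f'$ through formal immersions near $S_3$. On a fixed neighbourhood of $X_a$, all the maps involved are arbitrarily close to maps $F_1\circ\phi_{s',1}$. By Step 3, the path is therefore small over $X_a$.

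Together with $\sigma_t$, this gives a homotopy from $\sigma$ to $j^1f'$ over $S_3$. It extends to a neighbourhood of $X_b$ by the deformation retraction, and then to $X$ by a cutoff in the parameter. Finally we normalize it.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof (of Theorem \ref{thm:h})]
Choose a strongly plurisubharmonic Morse exhaustion function $\rho$ with distinct critical values, such that $0$ is a regular value, $K\subset\{\rho<0\}$, and $f_0$ is defined near $X_0$. In part (2) we also require that $\sigma=j^1f_0$ near $X_0$.

(1) Normalized formal immersions are the sections of a fibre bundle over $X$. In case (I) its fibre is homotopy equivalent to $SL_3(\CC)$. In case (II) it is homotopy equivalent to $(\CC^2\setminus\{0\})\times SL_3(\CC)$, by means of $(u,v)$ and the coframe $(dx,\,u\,dv-v\,du,\,dz)$. Both spaces are $2$--connected. Up to homotopy, $X$ is obtained from $X_0$ by attaching cells of dimension at most $3$. Hence $j^1f_0$ extends.

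(2) Choose regular values $0=c_0<c_1<\dots$ tending to infinity, with at most one critical point between consecutive ones. Proposition \ref{prop:crit} gives, inductively, solutions $f_k$ near $X_{c_k}$ and normalized formal immersions $\sigma_k$ on $X$, with $\sigma_0=\sigma$ and $\sigma_k=j^1f_k$ near $X_{c_k}$. Given $\varepsilon>0$, we choose the homotopy from $\sigma_k$ to $\sigma_{k+1}$ of size less than $2^{-k-1}\varepsilon$ over $X_{c_k}$.

Then $f_k$ converges locally uniformly to a holomorphic section $f$, and $\calD f=\alpha$. Running the $k$-th homotopy in the time interval $[1-2^{-k},1-2^{-k-1}]$ gives a homotopy from $\sigma$ to $j^1f$ of size less than $\varepsilon$ over $K$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Contact structures on Euclidean space}
By the Oka principle, every line bundle on a Stein manifold with $H^2(X;\mathbb Z)=0$ is trivial. Theorem \ref{thm:darboux} thus gives the following.

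\begin{corollary}
Every holomorphic contact structure on $\CC^3$, or on any Stein threefold with $H^2(X;\mathbb Z)=0$, is the pullback of the standard structure by a local biholomorphism to $\CC^3$.\qed
\end{corollary}

The examples of \cite{F3} are pullbacks by Fatou--Bieberbach maps. The corollary says that this construction produces all contact structures on $\CC^3$, once the maps are allowed to be noninjective.

\subsection{Legendrian foliations}
If $\alpha=u\,dz-v\,dx$, then $(x,z)$ is a submersion whose fibres are tangent to $\ker\alpha$. If $\alpha=e^g(dz-y\,dx)$, the same is true of both $(x,z)$ and $(y,z-xy)$.

\begin{corollary}
Every Stein contact threefold admits a holomorphic submersion to $\CC^2$ with Legendrian fibres. In particular, it is foliated by properly embedded Legendrian curves. If the contact structure is defined by a global $1$--form, it is spanned by two such foliations.\qed
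\end{corollary}

\subsection{Symplectizations and Engel structures}
The symplectization of $(X,\xi)$ is the complement of the zero section in $N^*$, with the Liouville form $\langle t,\alpha\rangle$. The Cartan prolongation of $(X,\xi)$ is the $\PP^1$--bundle $\PP(\xi)$, with its tautological Engel distribution.

\begin{corollary}
Let $(X,\xi)$ be a Stein contact threefold.
\begin{enumerate}
\item The Liouville form of its symplectization equals $p_1\,dq_1+p_2\,dq_2$ for four global holomorphic functions. These define a locally biholomorphic symplectic map to $\CC^4$.
\item Its Cartan prolongation admits a local biholomorphism to that of $\LL$ which preserves the Engel distributions.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\alpha=u\,dz-v\,dx$. For (1), take $q_1=z$, $q_2=x$, $p_1=\langle t,u\rangle$ and $p_2=-\langle t,v\rangle$. For (2), projectivize the differential of the contact immersion $X\to\LL$ along $\xi$.
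\end{proof}

\end{document}
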